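\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\LA}{{\mathcal L}}
\newcommand{\FA}{{\mathcal F}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\tr}{\operatorname{tr}}
\def\qed{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Sharp Noise Threshold in the Simultaneous Small Noise Limit\\ of Slow-Fast Coupled Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the limit $\eps\to0$ of the system
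\[
dX^\eps_t=b(X^\eps_t,Y^\eps_t)dt+\eps^\alpha dB_t,\qquad
dY^\eps_t=-\frac1\eps\nabla_yU(X^\eps_t,Y^\eps_t)dt+\frac{s(\eps)}{\sqrt\eps}dW_t,
\]
where $s(\eps)\to0$ and $s(\eps)^2\ge C/\ln(1+1/\eps)$. Athreya, Borkar, Suresh Kumar and Sundaresan showed that the limiting slow drift is an average of $b$ over the global minima of $U(x,\cdot)$, provided that $\alpha<1$ and $C$ exceeds a bound which diverges as $\alpha\uparrow1$. We prove this for every $\alpha>0$ as soon as $C$ exceeds twice the depth of the deepest non-global well, and we show that this threshold is optimal for every potential. For smaller $C$ we identify the wells that can contribute. The results extend to fully dependent noise coefficients and nonreversible fast dynamics. We also show that the earlier description of the limit points as Filippov solutions fails in general, and we prove a corrected version.
\end{abstract}

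\section{Introduction}

This article concerns the slow-fast system
\begin{eqnarray}
dX^\eps_t&=&b(X^\eps_t,Y^\eps_t)dt+\eps^\alpha dB_t,\label{x0}\\
dY^\eps_t&=&-\frac1\eps\nabla_yU(X^\eps_t,Y^\eps_t)dt+\frac{s(\eps)}{\sqrt\eps}dW_t\label{y0}
\end{eqnarray}
on $\R^d\times\R^m$, in which both $\eps^\alpha$ and $s(\eps)$ vanish with $\eps$. Athreya, Borkar, Suresh Kumar and Sundaresan \cite[Theorem 1.3]{ABKS} proved that each weak limit point $X$ of $X^\eps$ satisfies
\begin{equation}\label{ode}
X_t=x_0+\int_0^t\int b(X_r,y)\,\nu_r(dy)\,dr,
\end{equation}
with $\nu_r$ carried by the global minima of $U(X_r,\cdot)$. They require $U(x,\cdot)$ to have finitely many critical points, to be strongly convex at infinity and to satisfy an ultracontractivity condition. They also require
\begin{equation}\label{old}
0<\alpha<1,\qquad s(\eps)^2\ge\frac{C}{\ln(1+1/\eps)},\qquad C>\frac{2(\Lambda+2\Gamma)}{1-\alpha},
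\end{equation}
where $\Lambda$ comes from a spectral gap estimate and $\Gamma$ from a gradient estimate. They leave open the case $\alpha>1$, and the case of ``full dependence'', in which the fast motion need not be reversible.

We settle both cases and find the optimal constant. Let $D(x)$ be the largest depth of a non-global local minimum of $U(x,\cdot)$. The conclusion above holds for every $\alpha>0$, and also without slow noise, if
\[
C>2D(x)\quad\mbox{for all }x .
\]
The potential need only be $C^2$ and mildly confining. For an arbitrary $C>0$, the measure $\nu_r$ is carried by the minima of depth at least $C/2$ (Theorem \ref{t:main}). If $C<2D(x)$ for some $x$, the conclusion of \cite{ABKS} fails for a suitable $b$ and initial point. For Morse potentials it also fails at $C=2D(x)$ (Theorem \ref{t:sharp}). Theorem \ref{t:weights} describes the weights given to the global minima, which may be degenerate. It leads to a counterexample to the Filippov characterization in \cite[Theorem 1.6]{ABKS}, and to a corrected statement (Theorem \ref{t:fil}).

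For fast noise of fixed intensity, averaging and the associated large deviations are classical; see \cite[Chapter 7]{FW} and \cite{P16}. Budhiraja and Zoubouloglou \cite{BZ} prove a large deviation principle with vanishing noise in both components, in a regime where the fast variable follows an equilibrium of its noiseless dynamics. Freidlin \cite{F01} and Kifer \cite{K09} study oscillations of a slow variable that are caused by rare transitions of a faster one. Fast Markov chains with several invariant measures are treated in \cite{FK,GOPS}. We know of no work that relaxes (\ref{old}) in the setting of \cite{ABKS}.

The constants that appear below are familiar from simulated annealing, where there is no feedback from a slow variable. The constant $D$ is Hajek's \cite{H88}. A second constant $E\ge D$, which governs the weights, is the spectral gap exponent of Holley, Kusuoka and Stroock \cite{HKS}; see also \cite{HS90}. In the nonreversible case both are expressed through the graphs of Freidlin and Wentzell \cite[Chapter 6]{FW}. Our contribution is to show that coupling to the slow variable costs nothing in these exponents.

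The difficulty is that $Y^\eps$ needs a fast time exponential in $s(\eps)^{-2}$ to leave a well. During that time its coefficients are altered by $X^\eps$, which depends on $Y^\eps$ in turn. Our main estimate, Proposition \ref{p:pert}, shows that an adapted perturbation of size $\delta$ changes discounted averages by only $O(\delta s(\eps)^{-2m})$, however long the time horizon. It is a counterpart for diffusions of the entrywise perturbation bounds for finite Markov chains due to O'Cinneide \cite{OC} and to Thiede, Van Koten and Weare \cite{TVW}. It replaces the nonlinear filtering argument of \cite{ABKS}, which is where $\alpha<1$ was needed.

\subsection{Main Results}

We write $\|\cdot\|$ for the Euclidean norm, $\B_R$ for the closed ball of radius $R$ about the origin, $\nabla^2$ for the Hessian, and $\overline{\rm co}$ for the closed convex hull. Fix $T>0$, $x_0\in\R^d$ and $y_0\in\R^m$. Let $(X^\eps,Y^\eps)$ be any weak solution on $[0,\infty)$, started at $(x_0,y_0)$, of
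\begin{eqnarray}
dX^\eps_t&=&b(X^\eps_t,Y^\eps_t)dt+\sigma_\eps(X^\eps_t,Y^\eps_t)dB_t,\label{x}\\
dY^\eps_t&=&\frac1\eps f(X^\eps_t,Y^\eps_t)dt+\frac{s(\eps)}{\sqrt\eps}\,g(X^\eps_t,Y^\eps_t)dW_t.\label{y}
\end{eqnarray}
Here $B$ and $W$ are Brownian motions in $\R^d$ and $\R^m$ for a common filtration, and they may be correlated. Throughout,
\[
\theta:=s(\eps)^2/2 .
\]
The following are standing assumptions.
\begin{enumerate}
\item[(B)] $b$ is bounded and continuous, $\sigma_\eps$ is measurable, and $\|\sigma_\eps\|_\infty\to0$.
\item[(F1)] $f$ and $g$ are locally Lipschitz, $g$ is bounded, and $a:=gg^\top$ is positive definite at each point.
\item[(F2)] There are $k_0,k_1,R_0>0$ such that $\langle f(x,y),y\rangle\le-k_0+k_1\1_{\{\|y\|\le R_0\}}$ for all $x,y$.
\item[(S)] $s(\eps)\to0$, and $\lambda:=\liminf_{\eps\to0}\theta\ln(1/\eps)\in(0,\infty]$.
\end{enumerate}
If $s(\eps)^2\ge C/\ln(1+1/\eps)$, then $\lambda\ge C/2$.

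To describe the limit we assume one of the next two conditions. Each comes with compact sets $M_\ell(x)$, $0<\ell\le\infty$, and a number $E(x)$.
\begin{enumerate}
\item[(G)] {\it Gradient case.} $g$ is the identity matrix and $f=-\nabla_yU$ with $U\in C^2(\R^d\times\R^m)$.

Let $H_x(y,z)$ be the infimum, over continuous paths from $y$ to $z$, of the maximum of $U(x,\cdot)$ on the path. With $\inf\emptyset=\infty$, put
\begin{gather*}
\dep(x,y)=\inf\{H_x(y,z)-U(x,y):\ U(x,z)<U(x,y)\},\qquad M_\ell(x)=\{y:\dep(x,y)\ge\ell\},\\
E(x)=\sup\{H_x(y,z)-U(x,y):\ y\in\R^m,\ z\in M_\infty(x)\}.
\end{gather*}
Thus $M_\infty(x)=\arg\min U(x,\cdot)$. By (F2), $U(x,\cdot)$ increases along rays outside $\B_{R_0}$, so $E(x)<\infty$.

\item[(N)] {\it Nonreversible case.} Let $V_x(y,z)$ be the infimum of the action
\begin{equation}\label{action}
\frac14\int_0^t\big\|g(x,\varphi_r)^{-1}\big(\dot\varphi_r-f(x,\varphi_r)\big)\big\|^2dr
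\end{equation}
over $t>0$ and absolutely continuous paths $\varphi$ from $y$ to $z$. For each $x$ there are finitely many disjoint nonempty compact sets $K_1,\dots,K_L$ (all depending on $x$), each forward invariant under $\dot y=f(x,y)$, such that $V_x=0$ on each $K_i\times K_i$ and every $\omega$-limit set lies in $\bigcup_iK_i$.

Let $V_{ij}$ be the value of $V_x$ on $K_i\times K_j$. A {\it forest} is a directed graph on $\{1,\dots,L\}$ with no cycles and with at most one arrow leaving each node. Its {\it roots} are the nodes that no arrow leaves. Its cost is the sum of $V_{ij}$ over its arrows $i\to j$, and $V^k$ is the least cost of a forest with $k$ roots. A forest is {\it $\ell$-optimal} if it minimizes
\[
\mbox{cost}+\ell\cdot(\mbox{number of roots}),
\]
and {\it $\infty$-optimal} if it has one root and cost $V^1$. Let $I_\ell$ be the set of nodes that are roots of some $\ell$-optimal forest, and put
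\[
M_\ell(x)=\bigcup_{i\in I_\ell}K_i,\qquad E(x)=\max_{2\le k\le L}\frac{V^1-V^k}{k-1}\quad(E(x)=0\mbox{ if }L=1).
\]
\end{enumerate}
Condition (N) is a form of the usual finiteness condition of \cite[Chapter 6]{FW}, and it allows limit cycles. It holds for any $g$ as in (F1) when $f=-\nabla_yU$ and each $U(x,\cdot)$ has finitely many critical points. In both cases we define, with $\sup\emptyset=0$,
\[
D(x)=\sup\{\ell>0:\ M_\ell(x)\ne M_\infty(x)\}.
\]
Then $D(x)\le E(x)$. Under (G), $D(x)$ is the supremum of $\dep(x,y)$ over $y\notin\arg\min U(x,\cdot)$.

\begin{theorem}\label{t:main}
Assume {\rm(G)} or {\rm(N)}. Every sequence $\eps_n\to0$ has a subsequence along which $X^\eps$ converges in law in $C([0,T];\R^d)$. Almost surely the limit satisfies (\ref{ode}), where for almost every $r$ the probability measure $\nu_r$ is supported on $M_\lambda(X_r)$. In particular, if $\lambda>D(x)$ for all $x$, then $\nu_r$ is supported on $M_\infty(X_r)$.
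\end{theorem}

\begin{remark}\label{r:compare}\rm
The hypotheses of \cite[Theorem 1.3]{ABKS} imply (B), (F1), (F2), (S) and (G); for (F2) see the proof of Lemma A.1 there. They also imply $\lambda>E(x)$ for all $x$. To see this, recall that $\Gamma=\int_0^\infty\omega(r)dr$ for a function $\omega\ge0$ such that
\[
-\langle\nabla_yU(x,z)-\nabla_yU(x,y),z-y\rangle\le r\,\omega(r)\qquad\mbox{whenever }\|z-y\|=r.
\]
Let $p$ be the first point at which $U(x,\cdot)$ is maximal on the segment from $y$ to a global minimizer, and let $v$ be the unit direction of the segment. If $p\ne y$, then $p$ is an interior point, so $\langle\nabla_yU(x,p),v\rangle=0$ and
\[
U(x,p)-U(x,y)=\int_0^{\|p-y\|}\langle\nabla_yU(x,p-rv),v\rangle\,dr\le\Gamma .
\]
Hence $E(x)\le\Gamma$, whereas (\ref{old}) gives $\lambda>2\Gamma$.
\end{remark}

The second theorem shows that the threshold is optimal for each given fast dynamics.

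\begin{theorem}\label{t:sharp}
Assume {\rm(G)} or {\rm(N)}. Let $\sigma_\eps=\eps^\alpha I$ and $s(\eps)^2=C/\ln(1+1/\eps)$, with $\alpha,C>0$. Suppose that either
\begin{enumerate}
\item[(i)] $C<2D(x_0)$; or
\item[(ii)] $C=2D(x_0)$, {\rm(G)} holds, and $U(x_0,\cdot)$ is smooth with nondegenerate critical points.
\end{enumerate}
Then there are $y_0$ and a smooth compactly supported function $b=b(y)$, equal to a fixed unit vector on $M_\infty(x_0)$, such that every weak limit point of $X^\eps$ remains at $x_0$ on an initial time interval with positive probability. In case (i), $X^\eps\to x_0$ uniformly on $[0,T]$ in probability. In particular, (\ref{ode}) cannot hold with $\nu_r$ supported on $M_\infty(X_r)$.
\end{theorem}

So $C>2\sup_xD(x)$ is sufficient for averaging over $M_\infty$, and $C\ge2\sup_xD(x)$ is necessary. Equality suffices if the supremum is not attained. It does not suffice if the supremum is attained at a point where the potential is Morse.

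We turn to the weights. Let $\nu^{\theta,x}$ be the invariant probability measure (Lemma \ref{l:lyap}) of the diffusion with generator
\[
\LA^{\theta,x}=\theta\tr\big(a(x,\cdot)\nabla^2\big)+\langle f(x,\cdot),\nabla\rangle,
\]
and put $b_\theta(x)=\int b(x,y)\nu^{\theta,x}(dy)$. Under (G), $\nu^{\theta,x}(dy)$ is proportional to $e^{-U(x,y)/\theta}dy$.

\begin{theorem}\label{t:weights}
Assume {\rm(G)} or {\rm(N)}. Suppose that $b$ is locally Lipschitz and that $\lambda>E(x)$ for all $x$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, with probability tending to one,
\begin{equation}\label{exact}
\sup_{t\le T}\Big\|\int_0^t\big(b(X^\eps_r,Y^\eps_r)-b_\theta(X^\eps_r)\big)dr\Big\|\le e^{-c/\theta}.
\end{equation}
Every weak limit point almost surely satisfies $\dot X_t\in{\cal H}(X_t)$ for almost every $t$, where
\[
{\cal H}(x)=\bigcap_{\delta>0}\overline{\rm co}\,\{b_\theta(x'):\ \theta<\delta,\ \|x'-x\|<\delta\}.
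\]
\item[(b)] Consider (\ref{x0})--(\ref{y0}) with any $\alpha>0$, and let $b$ and $\nabla_yU$ be Lipschitz in $x$ uniformly in $y$. Let $x^\theta$ solve $\dot x=b_\theta(x)$, $x(0)=x_0$. Then $\sup_{t\le T_0}\|X^\eps_t-x^\theta(t)\|\to0$ in probability for some $T_0>0$. If $\lambda=\infty$, one can take $T_0=T$.
\end{enumerate}
\end{theorem}

For the last theorem assume (G). As in \cite{ABKS}, let $F$ be the set of points having a neighbourhood on which the global minimizers $y_1(x),\dots,y_n(x)$ of $U(x,\cdot)$ are nondegenerate and constant in number. For $x\in F$ put
\[
h(x)=\frac{\sum_ib(x,y_i(x))\,\big(\det\nabla^2_yU(x,y_i(x))\big)^{-1/2}}{\sum_i\big(\det\nabla^2_yU(x,y_i(x))\big)^{-1/2}} .
\]
When $F^c$ is Lebesgue null, a {\it Filippov solution} of $\dot x=h(x)$ is an absolutely continuous path with $\dot x(t)\in h_E(x(t))$ for almost every $t$. Here $h_E(x)$ is the intersection of the sets $\overline{\rm co}\,h((x+\B_\delta)\setminus N)$ over all $\delta>0$ and all null sets $N\supset F^c$.

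\begin{theorem}\label{t:fil}
Assume {\rm(G)} and the hypotheses of Theorem \ref{t:weights}(a), and let $F^c$ be Lebesgue null. Suppose also that
\begin{enumerate}
\item[\rm(V)] for each $x\notin F$, each $y\in M_\infty(x)$ and each open $O\ni y$, the point $x$ is in the closure of $\{x':M_\infty(x')\subset O\}$.
\end{enumerate}
Then every weak limit point of $X^\eps$ is almost surely a Filippov solution of $\dot x=h(x)$.
\end{theorem}

\begin{remark}\rm
Condition (V) holds at $x$ if the minimizer is unique. More generally, it holds if the vectors $\nabla_xU(x,y)$, $y\in M_\infty(x)$, form an affinely independent family. Indeed, given $y$, there is then $v$ such that $y$ is the only minimizer of $\langle v,\nabla_xU(x,\cdot)\rangle$ on $M_\infty(x)$. Any $y_t\in M_\infty(x+tv)$ satisfies $U(x+tv,y_t)-U(x,y_t)\le U(x+tv,y)-U(x,y)$. Dividing by $t\downarrow0$ shows that $y_t\to y$.
\end{remark}

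{\bf Future Directions:} The borderline case $C=2D(x)$ is not decided here for degenerate potentials or for nonreversible dynamics. Our reduction to the frozen process, Proposition \ref{p:freeze}, uses neither (G) nor (N), but without them we have no explicit description of the supporting sets. As in \cite{ABKS}, we do not claim that the limit point is unique in general.

\subsection{Examples}

\subsubsection{The Size of the Improvement}

\begin{example}\rm
In \cite[Example 1]{ABKS}, $U(x,y)=y^4-2q(x)y^2+1$ for $|y|\le10$, with $q(x)=(\frac12+x^2)/(1+x^2)$, and there are no critical points with $|y|>10$. There $\Lambda=4$. Taking $z=-y=r/2$ in Remark \ref{r:compare} gives $\Gamma\ge\int_0^2(4r-r^3)dr=4$. So (\ref{old}) requires $\alpha<1$ and $C>24/(1-\alpha)$.

On the other hand, $D(x)=0$ and $E(x)=q(x)^2<1$. For every $\alpha>0$, averaging over the global minima therefore holds for all $C>0$. Convergence to the solution of $\dot x=h(x)$ holds for all $C\ge2$ when $b$ is bounded and locally Lipschitz.
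\end{example}

\subsubsection{A Limit That Is Not a Filippov Solution}

\begin{example}\label{e:counter}\rm
Consider (\ref{x0})--(\ref{y0}) with $d=m=1$ and
\[
U(x,y)=(y^2-1)^2+\frac{x^2}{1+x^2}\,w(y),
\]
where $w$ is smooth and nondecreasing, $w=0$ on $(-\infty,-\frac23]$ and $w=1$ on $[-\frac13,\infty)$. Let $b=b(y)$ be smooth and bounded, with $b(-1)=1$ and $b(1)=-3$.

For every $x$ the critical points are $-1,0,1$, and $E(x)=1$. For $x\ne0$ the only global minimizer is $-1$. Hence $F=\R\setminus\{0\}$, $h\equiv1$, and the only Filippov solution is $x_0+t$. Assumptions (B1) and (U1)--(U4) of \cite{ABKS} hold, with exponent $\eta=2$ in (U2) as for the quartic examples there.

Let $\alpha>0$ and $\lambda>1$. By Remark \ref{r:compare}, this covers (\ref{old}). We claim that for $x_0\le0$,
\[
X^\eps_t\to\min(x_0+t,0)\qquad\mbox{uniformly on $[0,T]$, in probability}.
\]
For $|x|\le\theta$, the density of $\nu^{\theta,x}$ with respect to the symmetric measure $\nu^{\theta,0}$ lies in $[e^{-\theta},e^\theta]$. So $b_\theta\to-1$ uniformly on $[-\theta,\theta]$. By (\ref{exact}), and since $\eps^\alpha=o(\theta)$, with probability tending to one
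\[
\sup_{t\le T}\Big|X^\eps_t-x_0-\int_0^tb_\theta(X^\eps_r)dr\Big|<\theta/2 .
\]
On this event $X^\eps$ cannot cross $[0,\theta]$ upwards, so every limit point satisfies $X\le0$. By Theorem \ref{t:main}, $\dot X_t=1$ for almost every $t$ with $X_t\ne0$. The claim follows.

Thus \cite[Theorem 1.6]{ABKS} fails as stated whenever $-T<x_0\le0$, and (V) cannot be dropped from Theorem \ref{t:fil}. The argument in \cite{ABKS} does not control the velocity at the times when $X_t\notin F$, and these times can have positive measure. For a fixed drift, small noise limits are Filippov solutions \cite{BOQ}. Here the drift $b_\theta$ has a thin layer that $h$ does not record, as in the smoothed discontinuous systems of \cite{JS}.
\end{example}

{\bf Layout of the paper:} Section \ref{s:main} states three propositions and derives the theorems from them. The propositions are proved in Sections \ref{s:pert}, \ref{s:freeze} and \ref{s:frozen}. Appendix \ref{s:app} contains the Lyapunov estimates.

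{\bf Convention on constants:} The symbol $\lesssim$ denotes an inequality up to a constant factor. This factor may depend on the coefficients and on the quantities fixed in the statement at hand, but not on $\eps,\theta,\rho,\delta$ or the indices $i,j$. Positive constants $c_1,c_2,\dots$ are local to each proof.

\section{Proof of Theorems \ref{t:main}, \ref{t:sharp}, \ref{t:weights} and \ref{t:fil}}\label{s:main}

Call a continuous adapted pair $(\xi,Z)$ a {\it driven process} if $Z_0$ is deterministic and
\[
dZ_r=f(\xi_r,Z_r)dr+\sqrt{2\theta}\,g(\xi_r,Z_r)d\overline W_r
\]
for some Brownian motion $\overline W$. The martingale problem is preserved under regular conditional probabilities \cite[Theorem 1.2.10]{SV}. Hence, conditionally on the path up to time $t$, the process $(X^\eps_{t+\eps r},Y^\eps_{t+\eps r})_{r\ge0}$ is driven.

The choice $\xi\equiv x$ gives the {\it frozen process}, whose generator is $\LA^{\theta,x}$. We write $\P_y$ and $\E_y$ for its law and expectation. Its distribution at an independent exponential time of rate $\rho$ is the Markov kernel
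\[
Q^{\theta,x}_\rho\phi(y)=\E_y\int_0^\infty\rho e^{-\rho r}\phi(Z_r)dr .
\]
For bounded locally Lipschitz $\phi$, the function $u=Q^{\theta,x}_\rho\phi$ is $C^2$ and solves $(\rho-\LA^{\theta,x})u=\rho\phi$. Indeed, by nonexplosion and interior Schauder estimates, it is the $C^2_{\rm loc}$ limit of the solutions on $\B_n$ with zero boundary values.

The first proposition compares a driven process with a frozen one. Its constant does not depend on $\rho$.

\begin{proposition}\label{p:pert}{\bf(Perturbation Estimate)}
Let $K\subset\R^d$ be compact and $R\ge1$. There is $c_*\ge1$ such that the following holds for all $x\in K$, $\theta,\rho\in(0,1]$ and $0<\delta\le\theta^m/c_*$.

Let $(\xi,Z)$ be a driven process, and let $\tau$ be a stopping time such that $\|\xi_r-x\|\le\delta$ and $\|Z_r\|\le R$ for $r<\tau$. Let $\phi:\R^m\to[0,1]$ be locally Lipschitz, with Lipschitz constant at most $1/\theta$ on $\B_{R+4}$, and put $u=Q^{\theta,x}_\rho\phi$. Then
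\[
\Big|\E\Big[\int_0^\tau\rho e^{-\rho r}\phi(Z_r)dr+e^{-\rho\tau}u(Z_\tau)\Big]-u(Z_0)\Big|\le c_*\,\delta\,\theta^{-m}.
\]
\end{proposition}

It follows that the slow variable can be frozen over fast times almost as long as $1/\eps$. For a function $\phi$ on $\R^d\times\R^m$, write $\phi_x=\phi(x,\cdot)$.

\begin{proposition}\label{p:freeze}{\bf(Freezing the Slow Variable)}
Let $\phi$ be bounded and locally Lipschitz on $\R^d\times\R^m$, and let $\ell,k\in(0,\infty)$. Suppose that $\rho=\rho(\eps)\in[e^{-\ell/\theta},1]$ and that $\Delta:=\eps/\rho=o(\theta^{2m})$. Then, in probability,
\begin{equation}\label{freeze}
\sup_{t\le T}\Big|\int_0^t\Big(\phi(X^\eps_r,Y^\eps_r)-Q^{\theta,X^\eps_r}_\rho\phi_{X^\eps_r}(Y^\eps_r)\Big)dr\Big|
=O\big(\Delta^{1/4}\theta^{-m/2}+e^{-k/\theta}\big).
\end{equation}
\end{proposition}

We shall take $\rho=e^{-\ell/\theta}$ with $\ell<\lambda$. The right side of (\ref{freeze}) is then $O(e^{-c/\theta})$ for some $c>0$. If $\lambda=\infty$, every $c$ can be achieved.

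The third proposition concerns the frozen process alone. We say that a statement holds {\it near $(0,x)$} if it holds for all sufficiently small $\theta$ and all $x'$ in some neighbourhood of $x$.

\begin{proposition}\label{p:frozen}{\bf(The Frozen Process)}
Assume {\rm(G)} or {\rm(N)}, and fix $x\in\R^d$ and $R>0$. In (a)--(c), $\rho=e^{-\ell/\theta}$ with $0<\ell<\infty$.
\begin{enumerate}
\item[(a)] If $S$ is compact and disjoint from $M_\ell(x)$, then $\sup_{\|y\|\le R}Q^{\theta,x'}_\rho(y,S)\to0$ as $(\theta,x')\to(0,x)$.
\item[(b)] Let $\ell>E(x)$, and let $\phi$ be bounded and locally Lipschitz on $\R^d\times\R^m$. There is $c>0$ such that, near $(0,x)$,
\[
\sup_{\|y\|\le R}\big|Q^{\theta,x'}_\rho\phi_{x'}(y)-\nu^{\theta,x'}(\phi_{x'})\big|\le e^{-c/\theta}.
\]
Under {\rm(G)}, any prescribed $c$ is achieved by taking $\ell$ large enough.
\item[(c)] If $0<\ell_0<D(x)$, there are $\ell>\ell_0$, a point $y_*$, a compact neighbourhood $A$ of $M_\infty(x)$ and a Lipschitz $\phi:\R^m\to[0,1]$ such that, as $\theta\to0$,
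\[
Q^{\theta,x}_\rho\phi(y_*)\to0,\qquad\inf_AQ^{\theta,x}_\rho\phi\to1 .
\]
\item[(d)] Suppose that {\rm(G)} holds, that $U(x,\cdot)$ is smooth with nondegenerate critical points, and that $D(x)>0$. There are $\kappa>0$, a point $y_*$, a compact neighbourhood $A$ of $M_\infty(x)$ and functions $\phi=\phi^\theta:\R^m\to[0,1]$ with Lipschitz constant $O(\theta^{-1/2})$ such that, for $\rho=\kappa e^{-D(x)/\theta}$,
\[
\limsup_{\theta\to0}Q^{\theta,x}_\rho\phi(y_*)\le\tfrac14,\qquad\inf_AQ^{\theta,x}_\rho\phi\to1 .
\]
\end{enumerate}
\end{proposition}

{\it Proof of Theorem \ref{t:main}:} The drift in (\ref{x}) is bounded, and the martingale part tends to zero uniformly in probability. So the laws of $X^{\eps_n}$ are tight. By Lemma \ref{l:lyap}(a), there is $R$ such that the expected time spent by $Y^\eps$ outside $\B_R$ tends to zero. Hence the occupation measures $\mu^{\eps_n}(dt,dy)=dt\,\delta_{Y^{\eps_n}_t}(dy)$ on $[0,T]\times\R^m$ are tight as well.

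Pass to a subsequence along which $(X^\eps,\mu^\eps)$ converges in law to some $(X,\mu)$. By Skorohod's theorem we may assume that the convergence is almost sure. The time marginal of $\mu$ is Lebesgue measure, so $\mu=dt\,\nu_t(dy)$. Since $b$ is bounded and continuous, (\ref{ode}) holds.

Let $0<\ell<\lambda$ and $\rho=e^{-\ell/\theta}$, and let $\phi\ge0$ be Lipschitz on $\R^m$ with compact support. Define the upper semicontinuous function
\[
\bar\phi(x)=\limsup_{(\theta,x')\to(0,x)}\ \sup_{\|y\|\le R}Q^{\theta,x'}_\rho\phi(y).
\]
By Proposition \ref{p:freeze}, for $t_1<t_2$,
\[
\Big(\int_{[t_1,t_2]\times\R^m}\phi\,d\mu^\eps-\int_{t_1}^{t_2}\sup_{\|y\|\le R}Q^{\theta,X^\eps_t}_\rho\phi(y)\,dt\Big)^+\to0\quad\mbox{in probability}.
\]
Fatou's lemma gives $\int_{t_1}^{t_2}\nu_t(\phi)dt\le\int_{t_1}^{t_2}\bar\phi(X_t)dt$ almost surely. Taking all rational $t_1,t_2$, we get $\nu_t(\phi)\le\bar\phi(X_t)$ for almost every $t$.

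Apply this to all rational $\ell<\lambda$ and all functions $\phi(y)=(q-\|y-z\|)^+$ with rational $q$ and $z$. By Proposition \ref{p:frozen}(a), $\bar\phi(X_t)=0$ when the support of $\phi$ misses the closed set $M_\ell(X_t)$. So, for almost every $t$, $\nu_t$ is supported on $M_\ell(X_t)$ for every rational $\ell<\lambda$.

The intersection of these sets lies in $M_\lambda(X_t)$. Under (G) this is immediate. Under (N) there are finitely many forests, so every $\ell$-optimal forest is $\lambda$-optimal once $\ell$ is close enough to $\lambda$ in $(0,\infty]$.\qed

{\it Proof of Theorem \ref{t:sharp}:} Here $\lambda=C/2$ and $e^{-\lambda/\theta}=\eps/(1+\eps)$. In case (i), apply Proposition \ref{p:frozen}(c) at $x_0$ with $\ell_0=\lambda$, and put $t_0=T$. Then $e^{-\rho t_0/\eps}\to1$. In case (ii), apply Proposition \ref{p:frozen}(d), and put $t_0=\min(T,\kappa^{-1}\ln2)$. Then $e^{-\rho t_0/\eps}\ge\frac12$.

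Take $y_0=y_*$. Let $b$ be smooth, supported in $A$, and equal to a fixed unit vector on $M_\infty(x_0)$. Put $\delta=\eps^{\alpha/2}$, so that $\delta\theta^{-m}\to0$. Let $(\xi_r,Z_r)=(X^\eps_{\eps r},Y^\eps_{\eps r})$, and let $\tau$ be the first time $r$ at which
\[
Z_r\in A,\qquad\|Z_r\|\ge R',\qquad\|\xi_r-x_0\|\ge\delta,\qquad\mbox{or}\qquad r=t_0/\eps .
\]
For large $R'$, the second alternative has vanishing probability by Lemma \ref{l:lyap}(b). So does the third, because $\xi_r=x_0+\eps^\alpha B_{\eps r}$ for $r\le\tau$. With $u=Q^{\theta,x_0}_\rho\phi$, Proposition \ref{p:pert} gives
\[
e^{-\rho t_0/\eps}\,\big(\inf_Au\big)\,\P(Z_\tau\in A)\le u(y_*)+o(1).
\]
Thus $\P(\sup_{t\le t_0}\|X^\eps_t-x_0\|\le\delta)$ tends to $1$ in case (i), and has lower limit at least $\frac12$ in case (ii). The portmanteau theorem completes the proof.\qed

{\it Proof of Theorem \ref{t:weights}:} (a) With probability tending to one, $X^\eps$ stays in $K=x_0+\B_{1+T\|b\|_\infty}$ up to time $T$. By Lemma \ref{l:lyap}(a), choose $R$ so that the expected time spent by $Y^\eps$ outside $\B_R$ is at most $e^{-k/\theta}$. For each $x\in K$ choose $\ell_x\in(E(x),\lambda)$, and a neighbourhood of $x$ on which Proposition \ref{p:frozen}(b) holds for the components of $b$.

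Finitely many of these neighbourhoods cover $K$. Let $(\psi_j)$ be a subordinate Lipschitz partition of unity on $K$. Apply Proposition \ref{p:freeze} to the components of $\psi_j(x)b(x,y)$, with the value of $\ell$ that belongs to the $j$th neighbourhood. Then use Proposition \ref{p:frozen}(b) and sum over $j$. This proves (\ref{exact}). If $\lambda=\infty$ and (G) holds, any $c$ is obtained by taking first $k$ and then the $\ell_x$ large.

Consequently $X^\eps_t-x_0-\int_0^tb_\theta(X^\eps_r)dr\to0$ uniformly, in probability. On a Skorohod space and along a subsequence, this convergence and $X^\eps\to X$ both hold almost surely. Given $t$ and $\delta$, the quotient $(X_{t'}-X_t)/(t'-t)$ then lies in $\overline{\rm co}\{b_\theta(x'):\theta<\delta,\ \|x'-X_t\|<\delta\}$ for all $t'$ close to $t$. This gives the inclusion wherever the Lipschitz path $X$ is differentiable.

(b) The density of $\nu^{\theta,x}$ is proportional to $e^{-(U(x,y)-U(x,0))/\theta}$, and $\|\nabla_x(U(x,y)-U(x,0))\|\lesssim\|y\|$. By Lemma \ref{l:lyap}(c), the first moments of $\nu^{\theta,x}$ are uniformly bounded. Differentiating the density in $x$ therefore shows that $b_\theta$ has Lipschitz constant at most $c_1/\theta$. By (\ref{exact}) and Gronwall's inequality, with probability tending to one,
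\[
\sup_{t\le T_0}\|X^\eps_t-x^\theta(t)\|\le\Big(e^{-c/\theta}+\eps^\alpha\sup_{t\le T}\|B_t\|\Big)e^{c_1T_0/\theta}.
\]
This tends to zero if $c_1T_0<\min(c,\alpha\lambda)$. When $\lambda=\infty$, we may choose $c>c_1T$.\qed

{\it Proof of Theorem \ref{t:fil}:} The map $x\mapsto M_\infty(x)\subset\B_{R_0}$ is upper semicontinuous. Let $x\in F$. By the implicit function theorem, each $y_i(x)$ continues to a unique nearby critical point of $U(x',\cdot)$ for $x'$ near $x$. These points include all the global minimizers. Since the number of minimizers is locally constant, they are exactly the global minimizers. Their Hessians are continuous in $x'$, so Laplace's method applies uniformly near $x$, as in \cite[Lemma C.1]{ABKS}. Hence $b_\theta(x')\to h(x)$ as $(\theta,x')\to(0,x)$, and ${\cal H}(x)=\{h(x)\}=h_E(x)$. Theorem \ref{t:weights}(a) therefore handles the times with $X_t\in F$.

Now let $x\notin F$ and $y\in M_\infty(x)$, and let $O$ be a small open ball about $y$. The set $\{x':M_\infty(x')\subset O\}$ is open. By (V), it meets every neighbourhood of $x$ in a set of positive measure. At almost every point $x'$ of this set, $h(x')$ is a convex combination of values $b(x',y')$ with $y'\in O$. Shrinking $O$ gives $b(x,y)\in h_E(x)$. As $h_E(x)$ is closed and convex and $\lambda>E(x)\ge D(x)$, Theorem \ref{t:main} handles the times with $X_t\notin F$.\qed

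\section{Proof of Proposition \ref{p:pert}}\label{s:pert}

The idea is that the resolvent is flat wherever the process spends much time, and that the two effects cancel on every ball of radius $\theta$.

Write $\LA=\LA^{\theta,x}$ and $G=\rho^{-1}Q^{\theta,x}_\rho$. Choose points $z_1,\dots,z_N\in\B_R$, with $N\lesssim\theta^{-m}$, such that the balls $\D_i^1$ cover $\B_R$, where $\D_i^k=z_i+\B_{k\theta}$. Put
\[
[w]_i=\sup_{\D_i^1}\big(\|\nabla w\|+\theta\|\nabla^2w\|\big),\qquad
|\psi|_i=\sup_{\D_i^4}|\psi|+\theta\,{\rm Lip}(\psi;\D_i^4).
\]
In the variable $\zeta=(y-z_i)/\theta$ we have $\theta\LA=\tr(a\nabla_\zeta^2)+\langle f,\nabla_\zeta\rangle$. On $\{\|\zeta\|\le10\}$ this operator is elliptic with bounded Lipschitz coefficients, uniformly in $\theta$, $i$ and $x\in K$. Harnack's inequality \cite[Theorems 9.20 and 9.22]{GT} and the interior Schauder estimate \cite[Theorem 6.2]{GT} therefore take the form
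\begin{eqnarray}
\sup_{\D_i^k}w&\lesssim&\inf_{\D_i^k}w+\theta\sup_{\D_i^{2k}}|\LA w|\qquad\mbox{if $w\ge0$ on $\D_i^{2k}$, $k\in\{2,4\}$},\label{harnack}\\
{[w]_i}&\lesssim&\theta^{-1}\sup_{\D_i^2}|w|+|(\rho-\LA)w|_i .\label{schauder}
\end{eqnarray}
Define
\[
\chi_i(y)=\min\{1,(2-\|y-z_i\|/\theta)^+\},\qquad v_i=G\chi_i,\qquad\gamma_i=\|v_i\|_\infty\in(0,1/\rho].
\]
Thus $\gamma_i$ measures the discounted time that the frozen process can spend near $z_i$.

\begin{lemma}\label{l:local}
If $\psi\ge0$ is bounded and locally Lipschitz and $v=G\psi$, then $[v]_i\lesssim\|v\|_\infty/\gamma_i+|\psi|_i$.
\end{lemma}

{\it Proof:} Let $p(y)=\E_ye^{-\rho\tau_i}$, where $\tau_i$ is the entrance time of $\D_i^2$. Let $\mu=\min_{\D_i^2}v$. Since $\chi_i$ vanishes outside $\D_i^2$ and $\psi\ge0$, the strong Markov property gives
\[
v_i\le p\,\max_{\D_i^2}v_i,\qquad v\ge\mu\,p .
\]
In particular, the nonnegative function $\gamma_i-v_i$ vanishes somewhere in $\D_i^2$. Also $|\LA v_i|=|\rho v_i-\chi_i|\le1$. By (\ref{harnack}), $\gamma_i-v_i\le c_1\theta$ on $\D_i^4$. Hence $p\ge v_i/\gamma_i\ge1-c_1\theta/\gamma_i$ there, and so
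\[
w:=v-\mu+c_1\theta\mu/\gamma_i\ge0\quad\mbox{on }\D_i^4 .
\]
On the same ball, $|\LA w|=|\rho v-\psi|\le\|v\|_\infty/\gamma_i+|\psi|_i$. A second use of (\ref{harnack}) yields
\[
\sup_{\D_i^2}|v-\mu|\lesssim\theta\big(\|v\|_\infty/\gamma_i+|\psi|_i\big).
\]
Now apply (\ref{schauder}) to $v-\mu$, noting that $(\rho-\LA)(v-\mu)=\psi-\rho\mu$.\qed

\begin{lemma}\label{l:pair}
For all $i$ and $j$, $[v_j]_i\lesssim\gamma_j/\gamma_i$.
\end{lemma}

{\it Proof:} We have $|\chi_j|_i\le2$, and $|\chi_j|_i=0$ unless $\|z_i-z_j\|\le6\theta$. By Lemma \ref{l:local}, it is enough to show that $\gamma_i\lesssim\gamma_j$ for such pairs.

Put $\zeta=(y-z_j)/\theta$, $q=(100-\|\zeta\|^2)^+$ and $w=q^n$ with $n\ge3$. Then
\[
\theta(\LA-\rho)w=q^{n-2}\Big[4n(n-1)\langle a\zeta,\zeta\rangle-2nq\big(\tr a+\langle f,\zeta\rangle\big)-\rho\theta q^2\Big].
\]
Fix $n$ so large that the bracket is at least $1$ for $1\le\|\zeta\|\le10$. We have $\chi_j=1$ on $\{\|\zeta\|\le1\}$, and $\chi_i$ is supported in $\{\|\zeta\|\le8\}$. Therefore $\theta(\rho-\LA)w\le c_1\chi_j-\chi_i$ on $\R^m$. Applying $G$ gives $0\le\theta w\le c_1v_j-v_i$, so $\gamma_i\le c_1\gamma_j$.\qed

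{\it Proof of Proposition \ref{p:pert}:} For the driven process, put
\[
n_i=\E\int_0^\tau e^{-\rho r}\1_{\D_i^1}(Z_r)dr,\qquad\Sigma=\sum_{i=1}^N\frac{n_i}{\gamma_i}<\infty .
\]
If $r<\tau$ and $Z_r\in\D_i^1$, then (F1) gives $|(\LA^{\theta,\xi_r}-\LA)v(Z_r)|\lesssim\delta[v]_i$ for every $v\in C^2$. For $v=G\psi$, It\^o's formula therefore yields
\begin{equation}\label{ito}
\Big|\E\Big[\int_0^\tau e^{-\rho r}\psi(Z_r)dr+e^{-\rho\tau}v(Z_\tau)\Big]-v(Z_0)\Big|\lesssim\delta\sum_in_i[v]_i .
\end{equation}
Take $\psi=\chi_j$ and use Lemma \ref{l:pair}. This gives $n_j\le\gamma_j+c_1\delta\gamma_j\Sigma$. Dividing by $\gamma_j$ and summing, we get $\Sigma\le N+c_1\delta N\Sigma$. If $c_*$ is large enough, then $c_1\delta N\le\frac12$, and so $\Sigma\le2N$.

Finally take $\psi=\rho\phi$, so that $v=u$. Since $|\psi|_i\le2\rho\le2/\gamma_i$, Lemma \ref{l:local} gives $[u]_i\lesssim1/\gamma_i$. The right side of (\ref{ito}) is then $\lesssim\delta\Sigma\lesssim\delta\theta^{-m}$.\qed

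\section{Proof of Proposition \ref{p:freeze}}\label{s:freeze}

We smooth in time by means of conditional expectations, a device that goes back to Kurtz \cite{K75}. We may assume that $0\le\phi\le1$, and we drop the superscript $\eps$. Let $(\FA_t)$ be the filtration generated by $(X,Y)$, and put
\[
S_t=\int_t^\infty\Delta^{-1}e^{-(r-t)/\Delta}\phi(X_r,Y_r)dr,\qquad A_t=\E[S_t\mid\FA_t],\qquad N_t=S_t-A_t ,
\]
with a jointly measurable version of $A$.

{\it Step 1: replacing $\phi$ by $A$.} We have $\int_0^t(S_r-\phi(X_r,Y_r))dr=\Delta(S_t-S_0)$. For $r>t$, the variable $N_t-e^{-(r-t)/\Delta}S_r$ is $\FA_r$-measurable, and $\E[N_r\mid\FA_r]=0$. Hence $|\E N_tN_r|\le e^{-(r-t)/\Delta}$, and $\E(\int_0^tN_rdr)^2\le2T\Delta$ for $t\le T$. Use this at the points of a grid of mesh $\Delta^{1/4}$, and use $|N|\le1$ between them. We obtain
\begin{equation}\label{step1}
\E\sup_{t\le T}\Big|\int_0^t\big(\phi(X_r,Y_r)-A_r\big)dr\Big|\lesssim\Delta^{1/4}.
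\end{equation}

{\it Step 2: replacing $A$ by the frozen average.} Put $\beta=\Delta^{1/4}\theta^{-m/2}$ and $\delta=\beta\theta^m$. Then $\beta\to0$ and $\sqrt\Delta/\delta=\beta$. Let $K=x_0+\B_{1+T\|b\|_\infty}$. By Lemma \ref{l:lyap}(a), choose $R$ with $\E\int_0^T\1_{\{\|Y_t\|>R\}}dt\le e^{-k/\theta}$. Then choose $R'$ as in Lemma \ref{l:lyap}(b).

Fix $t$, and condition on $\FA_t$ on the event $\{X_t\in K,\ \|Y_t\|\le R\}$. Let $(\xi_r,Z_r)=(X_{t+\eps r},Y_{t+\eps r})$, so that $S_t=\int_0^\infty\rho e^{-\rho r}\phi(\xi_r,Z_r)dr$. Let $\tau_1$ be the first time at which $\|\xi_r-\xi_0\|\ge\delta$, and $\tau_2$ the first time at which $\|Z_r\|\ge R'$.

Now $\E[e^{-\rho\tau_1}\mid\FA_t]$ is the conditional probability that $X$ moves a distance $\delta$ within an independent exponential time of mean $\Delta$. By (B) and Doob's inequality,
\[
\E\Big[\sup_{r\le q}\|X_{t+r}-X_t\|\ \Big|\ \FA_t\Big]\lesssim q+\sqrt q .
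\]
So that probability is $\lesssim\sqrt\Delta/\delta=\beta$. Also $\E[e^{-\rho\tau_2}\mid\FA_t]\le e^{-k/\theta}$. Before $\tau=\tau_1\wedge\tau_2$ we have $|\phi(\xi_r,Z_r)-\phi(\xi_0,Z_r)|\lesssim\delta$. Proposition \ref{p:pert}, applied to the conditional law with radius $R'$, gives for small $\eps$
\[
\big|A_t-Q^{\theta,X_t}_\rho\phi_{X_t}(Y_t)\big|\lesssim\delta\theta^{-m}+\delta+\E[e^{-\rho\tau}\mid\FA_t]\lesssim\beta+e^{-k/\theta}.
\]
Off the event above, the left side is at most $1$. Integrate over $t\le T$ and combine with (\ref{step1}). Since $X$ stays in $K$ up to time $T$ with probability tending to one, (\ref{freeze}) follows.\qed

\section{Proof of Proposition \ref{p:frozen}}\label{s:frozen}

We write $Q=Q_\rho=Q^{\theta,x'}_\rho$ and $\LA=\LA^{\theta,x'}$. All estimates are meant near $(0,x)$, with $x'=x$ in parts (c) and (d). A quantity is {\it negligible} if its absolute value is at most $e^{-c/\theta}$ for some $c>0$.

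In part (b) we may assume that $0\le\phi\le1$. The function $u=Q\phi_{x'}$ has the same $\nu^{\theta,x'}$-mean as $\phi_{x'}$. By Lemma \ref{l:lyap}(c), it is therefore enough to bound the oscillation of $u$ on each fixed ball.

\subsection{The Gradient Case}

We use energy estimates for the resolvent, as in the resolvent approach to metastability (see, e.g., \cite{LS}), together with integration along paths as in \cite{HKS}.

Write $U=U(x,\cdot)$ and $\pi(dy)=e^{-U(x',y)/\theta}dy$. By (F2), $U(x',y)\ge\min_{\B_{R_0}}U(x',\cdot)+k_0\ln^+(\|y\|/R_0)$. So the sublevel sets of $U$ are compact, and for each $\eta>0$,
\begin{equation}\label{mass}
\pi(\R^m)\le\theta\,e^{-(\min U-\eta)/\theta}.
\end{equation}
Let $\phi:\R^m\to[0,1]$ have Lipschitz constant $O(1/\theta)$ on each ball, and put $u=Q\phi$. Then
\begin{eqnarray}
\rho\int u^2d\pi+\theta\int\|\nabla u\|^2d\pi&\le&\rho\int\phi\,d\pi,\label{en1}\\
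2\rho\int(u-\phi)^2d\pi+\theta\int\|\nabla u\|^2d\pi&\le&\theta\int\|\nabla\phi\|^2d\pi\qquad\mbox{if $\phi$ has compact support}.\label{en2}
\end{eqnarray}
To see this, let $u_n$ solve $(\rho-\LA)u_n=\rho\phi$ on $\B_n$ with zero boundary values. Multiply the equation by $u_n$, respectively by $u_n-\phi$, and integrate by parts against $\pi$. Use $u_n\le1$, respectively $2\langle\nabla u_n,\nabla\phi\rangle\le\|\nabla u_n\|^2+\|\nabla\phi\|^2$. Then apply Fatou's lemma.

\begin{lemma}\label{l:point}
Let $w$ be one of $u$, $\nabla u$ and $u-\phi$, and let $\beta'<\beta$. Near $(0,x)$, the bound $\int\|w\|^2d\pi\lesssim e^{-\beta/\theta}$ implies
\[
\sup_{\{U\le\beta'\}}\|w\|\le\exp\Big(-\frac{\beta-\beta'}{(m+3)\theta}\Big).
\]
\end{lemma}

{\it Proof:} By (\ref{schauder}), on a fixed ball $w$ is bounded by $c_1/\theta$ and has Lipschitz constant at most $c_1/\theta^2$. Let $U(y)\le\beta'$. Then $\|w\|\ge\|w(y)\|/2$ on the ball about $y$ of radius $\theta^2\|w(y)\|/(2c_1)\le\theta$. On that ball $U(x',\cdot)\le\beta'+o(1)$. Hence $\theta^{2m}\|w(y)\|^{m+2}\lesssim e^{-(\beta-\beta'-o(1))/\theta}$.\qed

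{\it Proof of Proposition \ref{p:frozen} under (G):} (a) Let $z\notin M_\ell(x)$. There are $\eta\in(0,\ell/4)$, a point $z'$ with $U(z')\le U(z)-3\eta$, and a polygonal path from $z$ to $z'$ on which $U\le U(z)+\ell-3\eta$. Let $O$ be a closed ball about $z$ on which $|U-U(z)|\le\eta$. Let $\phi:\R^m\to[0,1]$ be Lipschitz, supported in $O$, and equal to $1$ near $z$. By (\ref{en1}),
\[
\int u^2d\pi\le e^{-(U(z)-2\eta)/\theta},\qquad\int\|\nabla u\|^2d\pi\le e^{-(U(z)+\ell-2\eta)/\theta}.
\]
By Lemma \ref{l:point}, $u(z')$ is negligible, and so is $\nabla u$ on the path and on $O$. Hence $\sup_Ou$ is negligible. The strong Markov property gives $\sup_{\R^m}u=\sup_Ou$. Covering $S$ by finitely many such neighbourhoods shows that $\sup_yQ(y,S)$ is negligible.

(b) Choose $\ell'\in(E(x),\ell)$ and $z\in M_\infty(x)$. The component $O$ of $\{U<\min U+\ell'\}$ that contains $z$ contains all of $M_\infty(x)$. By (\ref{mass}) and (\ref{en1}), for each $\eta>0$,
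\begin{equation}\label{flat}
\int\|\nabla u\|^2d\pi\le e^{-(\min U+\ell-\eta)/\theta}.
\end{equation}
So $\nabla u$ is negligible on $O$. Let $A\subset O$ be a compact neighbourhood of $M_\infty(x)$. Its points can be joined to $z$ within $O$ by paths of bounded length. Hence $u-u(z)$ is negligible on $A$.

Put $\rho'=e^{-\ell'/\theta}$. Since $M_{\ell'}(x)=M_\infty(x)$, the proof of (a) and Lemma \ref{l:lyap}(b) show that $Q_{\rho'}(y,A^c)$ is negligible, uniformly for $y$ in a fixed ball. The resolvent identity
\begin{equation}\label{resid}
Q_\rho=Q_{\rho'}Q_\rho+(\rho/\rho')\,Q_{\rho'}(I-Q_\rho)
\end{equation}
now shows that $u-u(z)$ is negligible on that ball.

For the last assertion in (b), first choose $R'\ge R$ with $\nu^{\theta,x'}(\B_{R'}^c)\le e^{-(c+1)/\theta}$. If $\ell$ is large enough, then (\ref{flat}) and Lemma \ref{l:point}, with $\beta'=\max_{\B_{R'}}U$, give $\|\nabla u\|\le e^{-(c+1)/\theta}$ on $\B_{R'}$.

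(c) Choose $y_*\notin M_\infty(x)$ and numbers $\ell_0<\ell<\ell_1<\ell_2<\dep(x,y_*)$. Let $O$ be the component of $\{U<U(y_*)+\ell_2\}$ that contains $y_*$. Then $U\ge U(y_*)$ on $O$. So $O$ is disjoint from
\begin{equation}\label{defA}
A=\big\{U\le\tfrac12(U(y_*)+\min U)\big\}.
\end{equation}
The function $\chi=\1_O\min\{1,(U(y_*)+\ell_2-U)/(\ell_2-\ell_1)\}$ is Lipschitz with compact support. Its gradient vanishes on $\{U<U(y_*)+\ell_1\}$. By (\ref{en2}),
\[
\int(Q\chi-\chi)^2d\pi\lesssim e^{-(U(y_*)+\ell_1-\ell)/\theta}.
\]
By Lemma \ref{l:point}, $Q\chi-\chi$ is negligible on $\{U\le U(y_*)\}$. Take $\phi=1-\chi$.

(d) There are finitely many critical points, so some local minimum $y_*$ has depth exactly $D(x)$. Put $H=U(y_*)+D(x)$, and define $A$ by (\ref{defA}). Let $S_0$ be the closure of the component of $\{U<H\}$ that contains $y_*$, and let $S_1$ be the closure of $\{U\le H\}\setminus S_0$. Then $U\ge U(y_*)$ on $S_0$, and so $A\subset S_1$.

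Near a point of level $H$ that is regular, or critical of index at least two, the set $\{U<H\}$ is connected and dense in $\{U\le H\}$. A local minimum of level $H$ is not in $S_0$. Hence $S_0\cap S_1$ is a finite set of saddles of index one and level $H$. In Morse coordinates at such a saddle, $S_0$ and $S_1$ are the two halves of a double cone.

Let $d_0$ and $d_1$ be the distances to $S_0$ and $S_1$, and let $d_*=\min\{1,{\rm dist}(\cdot,S_0\cap S_1)\}$. By the Morse lemma and compactness, on $\{U\le H+2\}$ we have
\[
d_*\lesssim d_0+d_1,\qquad\min(d_0,d_1)^2\lesssim(U-H)^+ .
\]
At points of this set where $|d_1-d_0|\le\sqrt\theta$, it follows that
\begin{equation}\label{saddle}
U\ge H+c_1d_*^2-c_2\theta .
\end{equation}
This is immediate if $U\ge H$. If $U<H$, then $d_*\lesssim\sqrt\theta$, and (\ref{saddle}) follows from Taylor's formula at the nearest saddle. Define
\[
\chi=\min\{1,(H+2-U)^+\}\cdot\min\{1,(d_1-d_0)^+/\sqrt\theta\}.
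\]
For small $\theta$, this function equals $1$ on a fixed neighbourhood of $y_*$, and it vanishes on $S_1$. Its Lipschitz constant is $O(\theta^{-1/2})$. By (\ref{saddle}), $\theta\int\|\nabla\chi\|^2d\pi\le c_3\theta^{m/2}e^{-H/\theta}$. With $\rho=\kappa e^{-D(x)/\theta}$, (\ref{en2}) gives
\[
\int(Q\chi-\chi)^2d\pi\le\frac{c_3}{\kappa}\,\theta^{m/2}e^{-U(y_*)/\theta},\qquad
\int\|\nabla Q\chi\|^2d\pi\le c_3\theta^{m/2-1}e^{-H/\theta}.
\]
By Lemma \ref{l:point}, $Q\chi$ is negligible on $A$, and $\nabla Q\chi$ is negligible near $y_*$. The ball of radius $\sqrt\theta$ about $y_*$ has $\pi$-measure at least $c_4\theta^{m/2}e^{-U(y_*)/\theta}$. Hence $\limsup_{\theta\to0}(1-Q\chi(y_*))^2\le c_3/(c_4\kappa)$. Take $\kappa=16c_3/c_4$ and $\phi=1-\chi$.\qed

\subsection{The Nonreversible Case}

We adapt the Markov chain method of \cite[Chapter 6]{FW} to a killed process. Two known results are needed.

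{\it Large deviations.} Let $\theta_n\to0$, $x_n\to x$ and $y_n\to y$. On each bounded time interval, the frozen processes with parameters $(\theta_n,x_n)$ started at $y_n$ satisfy the large deviation principle with speed $1/\theta_n$ and good rate function (\ref{action}), for paths starting at $y$. For bounded Lipschitz coefficients this is the Freidlin--Wentzell theorem with converging coefficients \cite{BC,CF}; the varying initial point is absorbed by a translation. Lemma \ref{l:lyap}(b) extends it to our coefficients by truncation. The resulting bounds are uniform over compact sets of initial points.

{\it The forest formula} \cite[Chapter 6, Lemma 3.3]{FW}. Let the state space of a Markov chain be divided into finitely many cells, and let some of the cells be declared terminal. Suppose that from each point of a nonterminal cell $i$, the probability of stepping into cell $j\ne i$ lies in $[p_{ij}/\vartheta,\vartheta p_{ij}]$, where $\vartheta\ge1$. Consider the forests on the cells whose roots are exactly the terminal cells, give each the weight $\prod_{i\to j}p_{ij}$, and suppose that the total weight is positive. Then, starting in cell $i$, the probability that the first terminal cell entered is $j$ equals the weighted proportion of forests that lead from $i$ to $j$, up to a factor $\vartheta^{\pm4^n}$. Here $n$ is the number of nonterminal cells.

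Fix $\ell$. Let $\kappa>0$ be such that every forest that is not $\ell$-optimal misses the optimum by at least $\kappa$, and put $\eta=4^{-L}\kappa/2$. Straight paths of unit speed show that $V_x(y,z)\lesssim\|y-z\|$ on bounded sets. So for all small $r\in(0,1)$, the closed $r$-neighbourhoods $N_i$ of the $K_i$ are disjoint and have the following two properties.
\begin{itemize}
\item $V_x\ge V_{ij}-\eta/2$ on $N_i\times N_j$.
\item There is $t_0>0$ such that each point of each $N_i$ can be joined to each $K_j$ in time exactly $t_0$, with action at most $V_{ij}+\eta/2$.
\end{itemize}
For the second property, go straight to a point of a finite $r$-net of $K_i$, follow a nearly optimal path to $K_j$, and then follow the flow inside $K_j$. Fix such an $r$, and put $N=\bigcup_iN_i$.

\begin{lemma}\label{l:return}
Let $R,k>0$.
\begin{enumerate}
\item[(a)] There is $n_0$ such that $\P_y(Z_{nt_0}\notin N\mbox{ for }1\le n\le n_0)\le e^{-k/\theta}$ for all $\|y\|\le R$.
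\item[(b)] $\sup_{\|y\|\le R}Q(y,N^c)\to0$ as $(\theta,x')\to(0,x)$.
\end{enumerate}
\end{lemma}

{\it Proof:} (a) By Lemma \ref{l:lyap}(b), there is $R'$ such that the probability of leaving $\B_{R'}$ within any fixed time is $O(e^{-(k+1)/\theta})$. Each orbit of the flow is bounded, and so it eventually stays in the interior of $N$. By compactness, there is $n_1$ such that each orbit from $\B_{R'}$ is in that interior at one of the times $t_0,\dots,n_1t_0$.

The paths in $\B_{R'}$ that avoid the interior of $N$ at all these times form a closed set containing no orbit. On this set the action is at least some $c_1>0$. By the Markov property, the probability of staying in $\B_{R'}$ and avoiding $N$ for $qn_1$ steps is at most $e^{-qc_1/(2\theta)}$. Take $q$ large.

(b) Let $P_t$ be the frozen semigroup and $\Phi_t$ the flow of $f(x,\cdot)$. Let $\psi:\R^m\to[0,1]$ be Lipschitz, equal to $0$ on $\bigcup_iK_i$ and to $1$ outside $N$. Then $\|Q\psi-QP_t\psi\|_\infty\le2\rho t$, and $P_t\psi\to\psi\circ\Phi_t$ locally uniformly. By Lemma \ref{l:lyap}(b), the measures $Q(y,\cdot)$ are tight along any sequence with $(\theta,x')\to(0,x)$ and $\|y\|\le R$. Each limit point $\mu$ satisfies $\mu(\psi)=\mu(\psi\circ\Phi_t)$ for all $t$. Letting $t\to\infty$ gives $\mu(\psi)=0$.\qed

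Let ${\bf e}$ be an independent exponential time of rate $\rho$. Write ${\bf e}=\zeta t_0+{\bf e}'$ with $\zeta=\lfloor{\bf e}/t_0\rfloor$. Then $\zeta$ is geometric and independent of ${\bf e}'\in[0,t_0)$. Record the successive positions in $N$ of the sequence $(Z_{nt_0})_{0\le n\le\zeta}$. If the last one lies in $N_i$, append a terminal state $\dagger_i$. The result is a Markov chain, whose kernel we denote by $P$. For $y\in N_i$ and $j\ne i$,
\begin{equation}\label{trans}
e^{-(V_{ij}+\eta)/\theta}\le P(y,N_j)\le e^{-(V_{ij}-\eta)/\theta},\qquad
e^{-(\ell+\eta)/\theta}\le P(y,\dagger_i)\le e^{-(\ell-\eta)/\theta}.
\end{equation}
Indeed, take $k>\ell+\max V_{ij}$ in Lemma \ref{l:return}(a). Then
\begin{gather*}
e^{-\rho t_0}\,\P_y(Z_{t_0}\in N_j)\le P(y,N_j)\le\sum_{n=1}^{n_0}\P_y(Z_{nt_0}\in N_j)+e^{-k/\theta},\\
1-e^{-\rho t_0}\le P(y,\dagger_i)\le\rho t_0n_0+e^{-k/\theta},
\end{gather*}
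and (\ref{trans}) follows from the large deviation bounds.

Let $q_j(y)$ be the probability that the chain ends in $\dagger_j$ when $Z_0=y$. Apply the forest formula with the terminal cells $\dagger_1,\dots,\dagger_L$ and $\vartheta=e^{\eta/\theta}$. An arrow $j\to\dagger_j$ corresponds to a root $j$ and has weight $e^{-\ell/\theta}$. We obtain
\begin{equation}\label{forest}
\sup_{N_i}q_j\lesssim e^{-\kappa/(2\theta)}\quad\mbox{unless some $\ell$-optimal forest leads from $i$ to the root $j$.}
\end{equation}
Here a root is regarded as leading to itself. Finally, the Markov property at time ${\bf e}'$ gives
\begin{equation}\label{shift}
Q(y,N_j)=\E_y\,\P_{Z_{{\bf e}'}}(Z_{\zeta t_0}\in N_j)\le\E_y\,q_j(Z_{{\bf e}'}).
\end{equation}

{\it Proof of Proposition \ref{p:frozen} under (N):} (a) Let $j\notin I_\ell$. Since $\sup_{\R^m}q_j=\sup_Nq_j$, (\ref{forest}) and (\ref{shift}) give $\sup_yQ(y,N_j)\to0$. Take $r$ so small that $S$ misses $N_i$ for every $i\in I_\ell$, and use Lemma \ref{l:return}(b).

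(b) Since $\ell>E(x)$, the $\ell$-optimal forests are exactly the $\infty$-optimal ones. Fix $i\in I_\infty$, and apply the forest formula with $N_i$ as an additional terminal cell. The forests that now occur are those in which $i$ is a root, and one of them is optimal. Those that lead from another node to some $\dagger_j$ have at least two roots, so they are not optimal. Together with Lemma \ref{l:return}(a), this shows that for every $R'$,
\[
\sup_{\|y\|\le R'}\P_y(Z\mbox{ does not enter $N_i$ by time }{\bf e})\le e^{-c_1/\theta},\qquad c_1=\min(\kappa,\ell)/3 .
\]
The constant $c_1$ does not depend on $r$. Let $u=Q\phi_{x'}$ attain its minimum and maximum over $N_i$ at $y_-$ and $y_+$. By the strong Markov property, the function $w=u-u(y_-)+e^{-c_1/\theta}$ satisfies
\[
0\le w\le w(y_+)+e^{-c_1/\theta}\quad\mbox{on }\B_{R'} .
\]
It remains to show that $w(y_+)$ is negligible.

Take $R'$ so large that $\B_{R'}$ contains the $2$-neighbourhood of $K_i$, and that the probability of leaving $\B_{R'}$ from $N_i$ within any fixed time is $O(\rho)$. We have $|\LA w|\le\rho$, and $w\ge-1$ everywhere. Iterating (\ref{harnack}) over $O(r/\theta)$ balls gives
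\[
w(z)\ge e^{-c_2r/\theta}w(y_+)-\rho\qquad\mbox{for }\|z-y_+\|\le r .
\]
Also $V_x\lesssim r$ on $N_i\times N_i$. By the large deviation lower bound and the compactness of $N_i\times N_i$, there is $t_1$ with the following property. For all $y,z\in N_i$, there is $t\le t_1$ such that $\P_y(\|Z_t-z\|<r)\ge e^{-c_3r/\theta}$. Neither $c_2$ nor $c_3$ depends on $r$.

Take $y=y_-$ and $z=y_+$. Since $u(y_-)\ge e^{-\rho t}\E_{y_-}u(Z_t)$, we get
\[
e^{-c_1/\theta}=w(y_-)\ge\E_{y_-}w(Z_t)-\rho t_1\ge e^{-(c_2+c_3)r/\theta}w(y_+)-O(\rho).
\]
If $r$ was chosen with $(c_2+c_3)r<c_1$, then $w(y_+)$ is negligible.

(c) Let $\Pi^\ell_{ij}$ be the fraction of the $\ell$-optimal forests that lead from $i$ to the root $j$. The matrix $\Pi^\ell$ is stochastic. Its nonzero columns are indexed by $I_\ell$, and $\Pi^\ell_{jj}>0$ for $j\in I_\ell$.

Let ${\cal A}_\theta$ be the generator on $\{1,\dots,L\}$ with jump rates $e^{-V_{ij}/\theta}$. Apply the forest formula, with $\vartheta=1$, to the jump chain of this process killed at rate $\rho$. It shows that $\rho(\rho-{\cal A}_\theta)^{-1}\to\Pi^\ell$. These resolvents commute and satisfy (\ref{resid}). Therefore
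\begin{equation}\label{proj}
\Pi^{\ell''}=\Pi^{\ell''}\Pi^{\ell'}\qquad\mbox{for }0<\ell'<\ell''<\infty .
\end{equation}
In particular $I_\ell$ decreases with $\ell$, so it strictly contains $I_\infty$ for $\ell<D(x)$.

Choose $\ell\in(\ell_0,D(x))$ outside the finite set of values at which the family of optimal forests changes, and put $\Pi=\Pi^\ell$. Then (\ref{proj}) gives $\Pi^2=\Pi$. For $\ell''>E(x)$, each row of $\Pi^{\ell''}$ has support $I_\infty$, and by (\ref{proj}) it is invariant for $\Pi$. Hence $I_\infty$ is a closed set for the chain $\Pi$. Fix $j\in I_\ell\setminus I_\infty$. This state is recurrent, since $(\Pi^n)_{jj}=\Pi_{jj}>0$ for all $n\ge1$. So it cannot lead to a closed set that does not contain it. We have shown that
\[
\Pi_{ji}=0\quad\mbox{and}\quad\Pi_{ik}=0\qquad\mbox{for all }i\in I_\infty,\ k\notin I_\infty .
\]
Let $\phi:\R^m\to[0,1]$ be Lipschitz, equal to $1$ on $N_\infty=\bigcup_{i\in I_\infty}N_i$ and to $0$ on $N\setminus N_\infty$. Take $y_*\in K_j$. Let $A$ be a compact neighbourhood of $M_\infty(x)$ whose orbits stay in the interior of $N_\infty$ up to time $t_0$. Then $\P_{y_*}(Z_{{\bf e}'}\in N_j)\to1$, and $\P_y(Z_{{\bf e}'}\in N_\infty)\to1$ uniformly for $y\in A$. The claim now follows from (\ref{forest}), (\ref{shift}) and Lemma \ref{l:return}(b).\qed

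\appendix
\section{Lyapunov Estimates}\label{s:app}

By (F1) and (F2), $\LA^{\theta,x}\|y\|^2$ is bounded above, so driven processes do not explode.

\begin{lemma}\label{l:lyap}
Let $R,k,\ell>0$. There is $R'>R$ such that the following hold for all small $\eps$ and $\theta$.
\begin{enumerate}
\item[(a)] $\E\int_0^T\1_{\{\|Y^\eps_t\|>R'\}}dt\le e^{-k/\theta}$.
\item[(b)] Let $(\xi,Z)$ be a driven process with $\|Z_0\|\le R$, and let $\tau$ be the first time at which $\|Z_r\|\ge R'$. Then $\E e^{-\rho\tau}\le e^{-k/\theta}$ for all $\rho\ge e^{-\ell/\theta}$. In particular, $Q^{\theta,x}_\rho(y,\B_{R'}^c)\le e^{-k/\theta}$ for $\|y\|\le R$.
\item[(c)] The frozen process has a unique invariant probability measure $\nu^{\theta,x}$. Its first moment is bounded uniformly in $\theta$ and $x$, and $\nu^{\theta,x}(\B_{R'}^c)\le e^{-k/\theta}$.
\end{enumerate}
\end{lemma}

{\it Proof:} Let $p=k_0/(4\|a\|_\infty\theta)$ and $R_1=\max(R,R_0,\|y_0\|,1)$. For small $\theta$, (F2) gives
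\[
\LA^{\theta,x}\|y\|^p\le p\|y\|^{p-2}\big(\langle f,y\rangle+\theta\tr a+\theta p\|a\|_\infty\big)\le p\Big(k_1R_1^p-\frac{k_0}2\|y\|^{p-2}\Big).
\]
By It\^o's formula and localization,
\[
\frac{k_0}2\,\E\int_0^T\|Y^\eps_t\|^{p-2}dt\le(k_1T+\eps/p)R_1^p,\qquad
(R')^p\,\E e^{-\rho\tau}\le(1+pk_1/\rho)R_1^p .
\]
Since $p$ is a constant multiple of $1/\theta$, parts (a) and (b) follow by taking $R'/R_1$ large.

The same drift inequality and ellipticity give positive recurrence and a unique invariant probability measure, by Khasminskii's criterion \cite[Chapters 3 and 4]{Kh}. Averaging the drift inequality over long times gives $\int\|y\|^{p-2}\nu^{\theta,x}(dy)\le2k_1R_1^p/k_0$. This proves (c).\qed

\end{document}
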